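\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbf R}
\newcommand{\mmt}[3]{\langle #1,#2,#3\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\T}{\mathsf T}

\title{Tight Lower Bounds of 26 and 32 for\\
$\mmt{4}{2}{4}$ and $\mmt{4}{2}{5}$ Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that, over every field and for every $m\ge4$, a bilinear algorithm
  for multiplying a $4\times2$ matrix by a $2\times m$ matrix needs at least
  $6m+2$ products. Consequently the $26$-product algorithm of Hopcroft and Kerr
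  for $m=4$ and the $32$-product algorithm found by AlphaEvolve for $m=5$ are
  optimal. We also construct a $32$-product algorithm for $m=5$ over every
  field with more than two elements, so the rank is exactly $32$ over all these
  fields. The lower bound starts from an inequality of Yang, which says that a
  short algorithm has many linear syzygies. We bound their number by
  differentiating along a line of column directions and by a general-position
  argument in projective three-space. The algorithm consists of eight
  overlapping copies of Strassen's algorithm, placed at the vertices of a cubic
  graph. No step uses a computer.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\R_{\F}(\mmt{l}{n}{m})$ denote the smallest number of products in a
bilinear algorithm that multiplies an $l\times n$ matrix by an $n\times m$
matrix over a field $\F$. This is the rank of the corresponding tensor, and it
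does not change when $l,n,m$ are permuted. Computer searches have recently
lowered many upper bounds for small formats, but matching lower bounds are
rare.

\subsection{Previous work}
Strassen~\cite{strassen} showed that $\R_{\F}(\mmt222)\le7$. Hopcroft and
Kerr~\cite{hk} extended his construction to inner dimension two and obtained
\begin{equation}\label{eq:hk}
  \R_{\F}(\mmt{n}{2}{m})\le
  \left\lceil\frac{3nm+\max(n,m)}{2}\right\rceil\qquad(n,m\ge2)
\end{equation}
over every field. For $\mmt424$ and $\mmt425$ this gives $26$ and $33$. In 2025
the AlphaEvolve system~\cite{alphaevolve} found an algorithm for $\mmt425$ with
$32$ products in characteristic zero, as well as algorithms with $45$ and $51$
products for $\mmt427$ and $\mmt428$.

Over a fixed small field, lower bounds can be obtained by exhaustive
computation. Wang~\cite{wang} proved in this way that $\R_{\F_2}(\mmt333)\ge21$
and $\R_{\F_3}(\mmt233)=15$, and pointed to the conjecture that the second value
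holds over every field. Tomar~\cite{tomar} has since shown that
$\R_{\F_2}(\mmt333)=23$. Computations of this kind do not constrain algorithms
over $\mathbb Q$ or $\mathbb C$. The determination of the exponent of matrix
multiplication as $9/4$~\cite{openai} does not decide small formats either.

For arbitrary fields, a bound of Bl\"aser~\cite{blaser} gives
$\R_{\F}(\mmt{n}{2}{m})\ge nm+n+m-1$. Shitov~\cite{shitov} proved
that~\eqref{eq:hk} is an equality for $n=2$. Building on his argument,
Yang~\cite{yang} and Tsyganov, Parkina, Samsonov, and Rakhuba~\cite{tpsr}
treated $n=3$, where equality is now known for $m\le6$. This includes the
conjecture just mentioned; Yang credits that case to
Burichenko~\cite{burichenko}. Yang also proved
\[
  \R_{\F}(\mmt{n}{2}{m})\ge(n+2)m+n-3\qquad(m\ge n\ge4).
\]
The resulting bounds $25$ and $31$ for $\mmt424$ and $\mmt425$ left both ranks
undetermined.

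\subsection{Our results}
Our main result closes these two gaps.
\begin{theorem}\label{thm:lower}
  $\R_{\F}(\mmt{4}{2}{m})\ge6m+2$ for every field $\F$ and every $m\ge4$.
\end{theorem}

The second result gives a short construction attaining $32$. It also covers
fields of characteristic two other than $\F_2$, where we know of no earlier
algorithm of this length.
\begin{theorem}\label{thm:upper}
  $\R_{\F}(\mmt425)\le32$ for every field $\F$ with more than two elements.
\end{theorem}

Combining the two theorems with~\eqref{eq:hk} gives the exact values.
\begin{corollary}\label{cor:exact}
  $\R_{\F}(\mmt424)=26$ for every field, and $\R_{\F}(\mmt425)=32$ for every
  field other than $\F_2$.
\end{corollary}
With the results quoted above, the rank of $\mmt{n}{2}{m}$ is now known
whenever $n,m\ge2$, $nm\le20$, and $\F\ne\F_2$. In this range the
Hopcroft--Kerr bound is exact except when $\{n,m\}=\{4,5\}$. We do not settle
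the larger question of the rank of $\mmt333$ over an arbitrary field.

\paragraph{The method.}
An algorithm with $r$ products embeds both input spaces in the algebra of
vectors of length $r$ under coordinatewise multiplication. We pick subspaces of
the two inputs whose matrix product is zero, depending on a parameter
$\lambda$, and call their images $A$ and $S$. If $r$ is small, the
coordinatewise products of $A$ and $S$ must satisfy many linear syzygies. One
source of syzygies is a vector $z$ with $zA\subseteq S$. Differentiating this
inclusion in $\lambda$ shows that no quadratic relation among the elements of
$A$ holds on the support of $z$. The other sources are controlled by studying
the linear functionals on $AS$ that split as products. Together these estimates
leave too few syzygies for $r\le6m+1$.

\paragraph{What is borrowed, and what is new.}
Lemma~\ref{lem:nonzero} is Yang's strong normalization~\cite[Section~3]{yang}.
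Lemma~\ref{lem:syzygy} is a reformulation of his main
inequality~\cite[Section~4]{yang}, which extends Shitov's. The device of
choosing an element of $A$ that vanishes on three coordinates also appears
there. Our syzygies are Koszul cycles in the sense of Green~\cite{green}, and
Lemma~\ref{lem:cartan} is a variant of Cartan's test~\cite{eds}. Sharing
products among copies of Strassen's algorithm is the idea of Hopcroft and Kerr.
Arrangements of lines indexed by the vertices of a cubic graph were studied by
Bayer and Eisenbud~\cite{be} under the name of graph curves.

The new parts are the differentiation argument (Lemma~\ref{lem:quadric}), the
estimates in Propositions~\ref{prop:three} and~\ref{prop:four}, and the graph
construction in Section~\ref{sec:upper}. The proofs of both theorems are
self-contained.

\paragraph{Plan of the paper.}
Section~\ref{sec:overview} reduces Theorem~\ref{thm:lower} to two propositions,
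and Section~\ref{sec:props} proves them. Section~\ref{sec:upper} contains the
algorithm and can be read independently. Section~\ref{sec:limits} records the
scope of the results.

\section{Proof overview:
\texorpdfstring{$\R_{\F}(\mmt{4}{2}{m})\ge6m+2$}{the rank of <4,2,m> is at least 6m+2}}
\label{sec:overview}

\subsection{A moving pair of subspaces with zero product}

Fix an identity
\[
  XY=\sum_{i=1}^r a_i(X)\,b_i(Y)\,C_i
  \qquad(X\in\F^{4\times2},\ Y\in\F^{2\times m}),
\]
where the $a_i,b_i$ are nonzero linear forms and $C_i\in\F^{4\times m}$. Let
$\lambda$ be an indeterminate and $K$ an algebraic closure of $\F(\lambda)$.
The identity remains true over $K$, and all dimensions in
Sections~\ref{sec:overview} and~\ref{sec:props} are taken over $K$.

Give $K^r$ the coordinatewise product. For subspaces $P,Q\subseteq K^r$, write
$PQ$ for the span of all products of an element of $P$ and an element of $Q$.
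Put $a(X)=(a_i(X))_i$, $b(Y)=(b_i(Y))_i$, and $\pi(t)=\sum_it_iC_i$. Then
$\pi(a(X)b(Y))=XY$. It follows that $a$ and $b$ are injective and that $\pi$ is
surjective. Set
\[
  E=\ker\pi,\qquad e=\dim E=r-4m.
\]
Our goal is to show that $e\ge2m+2$.

For column vectors $u\in K^4$ and $w\in K^m$, define
\[
  \begin{aligned}
    x_u&=a\bigl(u\,(1,\lambda)\bigr),&
    y_w&=b\bigl((-\lambda,1)^{\T}w^{\T}\bigr),\\
    \dot x_u&=a\bigl(u\,(0,1)\bigr),&
    \dot y_w&=b\bigl((-1,0)^{\T}w^{\T}\bigr).
  \end{aligned}
\]
The dotted vectors are the derivatives in $\lambda$ with $u$ and $w$ held
fixed. Multiplying the matrices gives
\begin{equation}\label{eq:products}
  \pi(x_uy_w)=0,\qquad
  \pi(\dot x_uy_w)=uw^{\T},\qquad
  \pi(x_u\dot y_w)=-uw^{\T}.
\end{equation}
Let
\[
  A=\{x_u:u\in K^4\},\qquad S=\{y_w:w\in K^m\},\qquad
  \varepsilon=\dim AS.
\]
Thus $\dim A=4$ and $\dim S=m$. Since $AS\subseteq E$, we have
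$\varepsilon\le e$.

\begin{lemma}[nonzero products, after Yang~{\cite[Section~3]{yang}}]
  \label{lem:nonzero}
  A general element of $A$ is invertible in $K^r$. If $x\in A$ and $y\in S$ are
  nonzero, then $xy\ne0$.
\end{lemma}
\begin{proof}
  The $i$th coordinate of $x_u$ is $\alpha_i(u)+\lambda\alpha_i'(u)$, where
  $\alpha_i,\alpha_i'$ are forms over $\F$ that are not both zero. This is a
  nonzero form in $u$, which proves the first assertion.

  Let $\Sigma$ be the support of $y_w$, where $w\ne0$. Let $M(t)$ be the matrix
  with rows $\alpha_i+t\alpha_i'$ for $i\in\Sigma$. If $M(0)u=0$, then
  $a(u\,(1,0))\,y_w=0$. Applying $\pi$ gives $-\lambda uw^{\T}=0$, so $u=0$.
  Hence some $4\times4$ minor of $M(t)$ is a nonzero polynomial over $\F$. It
  does not vanish at $\lambda$, so $x_uy_w=0$ implies $u=0$.
\end{proof}

For a subspace $T\subseteq K^r$, let $D_j(T)$ be the largest dimension of a sum
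of $j$ spaces $xT$ with $x\in A$. Then $D_1(T)=\dim T$ and $D_4(T)=\dim AT$.
Put
\[
  s_j(T)=D_{j+1}(T)-D_j(T)\qquad(j=1,2,3).
\]
Call a basis of $A$ \emph{general for $T$} if its elements are invertible and,
for each $j$, any $j$ of them attain $D_j(T)$. Such bases form a dense open
set. For a general basis, the dimension formula for the sum and intersection of
two subspaces gives $D_{j+1}+D_{j-1}\le2D_j$. Therefore
\begin{equation}\label{eq:characters}
  s_1(T)\ge s_2(T)\ge s_3(T),\qquad
  \dim AT=\dim T+s_1(T)+s_2(T)+s_3(T).
\end{equation}
We abbreviate $s_j(S)$ to $s_j$. We also need the space
\[
  Z=\{z\in K^r:zA\subseteq S\}.
\]
Fix a basis $x_0,x_1,x_2,x_3$ of $A$ that is general for both $S$ and $Z$.

\subsection{Few products force many syzygies}

A \emph{syzygy} is an alternating matrix $(y_{jk})_{0\le j,k\le3}$ with entries
in $S$ such that
\[
  \sum_{k=0}^3x_ky_{jk}=0\qquad(0\le j\le3).
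\]
Here alternating means that $y_{jj}=0$ and $y_{jk}=-y_{kj}$. Let $\kappa$ be
the dimension of the space of syzygies.

\begin{lemma}[syzygy inequality, after Yang~{\cite[Section~4]{yang}}]
  \label{lem:syzygy}
  $3e\ge10m-\kappa-\varepsilon$.
\end{lemma}
\begin{proof}
  We estimate $\dim AE$ from both sides. The map $E^4\to AE$ sending $(t_j)_j$
  to $\sum_jx_jt_j$ is surjective. For every alternating matrix $(y_{jk})$ over
  $S$, the tuple $(\sum_kx_ky_{jk})_j$ belongs to its kernel. These tuples form
  a space of dimension $6m-\kappa$, so
  \[
    \dim AE\le4e-6m+\kappa.
  \]

  Write $x_j=x_{u_j}$. The tuples $(w_0,\ldots,w_3)$ with $\sum_jx_jy_{w_j}=0$
  form a space of dimension $4m-\varepsilon$. To each of them attach
  $\theta=\sum_jx_j\dot y_{w_j}$. By~\eqref{eq:products}, we have
  $\pi(\theta)=-\sum_ju_jw_j^{\T}$, which vanishes only for the zero tuple. The
  vectors $\theta$ therefore form a space $\Theta$ of dimension
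  $4m-\varepsilon$ with $\Theta\cap E=0$. Moreover,
  \[
    x_0\theta=\sum_jx_j\bigl(x_0\dot y_{w_j}+\dot x_{u_0}y_{w_j}\bigr),
  \]
  and each bracket lies in $E$ by~\eqref{eq:products}. Thus $AE$ contains
  $x_0(E\oplus\Theta)$, and
  \[
    \dim AE\ge e+4m-\varepsilon.
  \]
  Comparing the two estimates proves the lemma.
\end{proof}

\subsection{Two propositions and too few syzygies}

Let $N=\{y\in S:x_1y\in x_0S\}$. This space has dimension $m-s_1$ and contains
$x_0Z$. Hence $\dim Z\le m-s_1$. Put $\eta=0$ if equality holds, and $\eta=1$
otherwise.

\begin{lemma}[counting syzygies]\label{lem:cartan}
  $\kappa+\varepsilon\le4m-(s_1-s_3+\eta)$.
\end{lemma}
\begin{proof}
  Since $x_0$ is invertible, a syzygy is determined by $y_{12},y_{13},y_{23}$.
  Modulo $x_0S$, these entries satisfy
  \begin{equation}\label{eq:three}
    x_2y_{12}+x_3y_{13}\equiv0,\qquad
    x_1y_{12}\equiv x_3y_{23},\qquad
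    x_1y_{13}\equiv-x_2y_{23}.
  \end{equation}
  The last congruence puts $x_2y_{23}$ in $x_0S+x_1S$. This confines $y_{23}$
  to a space of dimension $m-s_2$. If $y_{23}=0$, the last two congruences give
  $(y_{12},y_{13})\in N^2$. When $\eta=1$, some $y\in N$ has $x_2y$ or $x_3y$
  outside $x_0S$, so the first congruence is a nontrivial condition on $N^2$.
  Thus
  \[
    \kappa\le(m-s_2)+2(m-s_1)-\eta.
  \]
  Now add $\varepsilon=m+s_1+s_2+s_3$.
\end{proof}

The following propositions handle the two values of $\eta$.

\begin{proposition}\label{prop:three}
  Suppose that $m\ge4$, $\varepsilon\le2m+1$, and $s_1<m$. Then $s_1-s_3\ge3$.
\end{proposition}

\begin{proposition}\label{prop:four}
  Suppose that $m\ge4$, $\varepsilon\le2m+1$, and $\dim Z=m-s_1$. Then
  $s_1-s_3\ge4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Suppose that $r\le6m+1$. Then $\varepsilon\le e\le2m+1$. If $\eta=1$, then
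  $s_1<m$ and Proposition~\ref{prop:three} applies. If $\eta=0$, then
  Proposition~\ref{prop:four} applies. In both cases $s_1-s_3+\eta\ge4$.
  Lemma~\ref{lem:cartan} gives $\kappa+\varepsilon\le4m-4$, and
  Lemma~\ref{lem:syzygy} then gives $3e\ge6m+4$. This contradicts $e\le2m+1$.
\end{proof}

\section{The two propositions supporting the proof}\label{sec:props}

\subsection{Functionals that split as products}

Since $AS$ is a quotient of $A\otimes S$, we regard its linear functionals as
bilinear forms on $A\times S$. For nonzero $\xi\in A^*$, let $\Omega(\xi)$ be
the space of those $\omega\in S^*$ for which
\[
  \xi\otimes\omega:\ xy\longmapsto\xi(x)\omega(y)
\]
is a well-defined functional on $AS$. These are exactly the functionals on $AS$
that vanish on $(\ker\xi)S$. Writing $\rho=s_3$, we obtain
\begin{equation}\label{eq:rho}
  \dim\Omega(\xi)=\varepsilon-\dim\bigl((\ker\xi)S\bigr)\ge\rho
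  \qquad(\xi\ne0).
\end{equation}
Equality holds on a dense open set $\mathcal O\subseteq A^*$. On $\mathcal O$,
the space $\Omega(\xi)$ is the kernel of a matrix of constant rank that depends
linearly on $\xi$.

Let $d_j$ be the largest dimension of $\Omega(\xi_1)+\cdots+\Omega(\xi_j)$ with
$\xi_1,\ldots,\xi_j\in\mathcal O$. It is attained for general
$\xi_1,\ldots,\xi_j$. Let $d$ be the dimension of
$\sum_{\xi\in\mathcal O}\Omega(\xi)$. Then $d_1=\rho$. The increments
$d_{j+1}-d_j$ are nonincreasing by the dimension formula, and they are positive
as long as $d_j<d$.

\begin{lemma}[coplanar points]\label{lem:plane}
  If nonzero $\xi_1,\ldots,\xi_k\in A^*$ span a space of dimension at most
  three, then $\dim\sum_j\Omega(\xi_j)\le s_1$.
\end{lemma}
\begin{proof}
  Choose a nonzero $x\in A$ on which every $\xi_j$ vanishes, and an $x'\in A$
  on which none vanishes. The functionals $\xi_j\otimes\omega$, with
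  $\omega\in\Omega(\xi_j)$, vanish on $xS$. Their restrictions to $x'S$ span a
  space of dimension $\dim\sum_j\Omega(\xi_j)$. By Lemma~\ref{lem:nonzero},
  $\dim xS=m$. Hence
  \[
    m+\dim\sum_j\Omega(\xi_j)\le\dim(xS+x'S)\le m+s_1.\qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:filtration}
  $s_1\ge d_3+\min(3,m-d)$.
\end{lemma}
\begin{proof}
  Let $S_0\subseteq S$ be the annihilator of
  $\sum_{\xi\in\mathcal O}\Omega(\xi)$. It has dimension $m-d$. Put
  $k=\min(3,m-d)$, and choose $k$ coordinates onto which $S_0$ projects
  surjectively. Some nonzero $x\in A$ vanishes at these coordinates. Then $xS_0$
  has dimension $m-d$ and vanishes at them, whereas $x_0S_0$ projects onto them.
  Hence $D_2(S_0)\ge m-d+k$.

  Choose general $\xi_1,\xi_2,\xi_3\in\mathcal O$, let $p$ span their common
  kernel, and choose a general $q\in A$. The pair $(p,q)$ is general, so
  $\dim(pS_0+qS_0)\ge m-d+k$. Let $\Phi$ be the span of all functionals
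  $\xi\otimes\omega$ with $\xi\in\mathcal O$ and $\omega\in\Omega(\xi)$. The
  restrictions of $\Phi$ to $pS$ form a space of dimension $d$. The functionals
  belonging to $\xi_1,\xi_2,\xi_3$ vanish on $pS$, and their restrictions to
  $qS$ span a space of dimension $d_3$. So the restrictions of $\Phi$ to $pS+qS$
  form a space of dimension at least $d+d_3$. All of them vanish on $pS_0+qS_0$.
  Therefore
  \[
    m+s_1\ge\dim(pS+qS)\ge(m-d+k)+(d+d_3).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
  Suppose that $s_1\le\rho+2$ and $s_1<m$. If $d_3=d$, then
  Lemma~\ref{lem:filtration} gives $s_1\ge\min(d+3,m)\ge\min(\rho+3,m)$, which
  is impossible. So $d_3<d$. The first increments are then positive, and
  $d_3\ge\rho+2$. Lemma~\ref{lem:filtration} now forces $s_1=d_3=\rho+2$ and
  $d=m$. Since the increments are nonincreasing,
  \[
    d_j=\min(\rho+j-1,\,m)\quad(j\ge1),\qquad m\ge\rho+3.
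  \]
  Choose general $\xi_1,\ldots,\xi_5\in\mathcal O$ and write
  $\Omega_j=\Omega(\xi_j)$.

  First suppose that $m\ge\rho+4$. Since $\dim A^*=4$, there is a nonzero
  \[
    \xi\in\spn(\xi_1,\xi_2,\xi_3)\cap\spn(\xi_4,\xi_5).
  \]
  Each of the spaces
  \[
    \Omega_1+\Omega_4+\Omega_5,\qquad
    \Omega_2+\Omega_4+\Omega_5,\qquad
    \Omega_1+\Omega_2+\Omega_3
  \]
  has dimension $s_1$, so each contains $\Omega(\xi)$ by Lemma~\ref{lem:plane}.
  The first two intersect in a space of dimension $2d_3-d_4=d_2$, which must be
  $\Omega_4+\Omega_5$. Its intersection with the third has dimension
  $d_2+d_3-d_5=\rho-1$. This contradicts~\eqref{eq:rho}.

  It remains to consider $m=\rho+3$. Let $p,q$ span the common kernel of
  $\xi_1,\xi_2$. This is a general pair, so $pS+qS$ has codimension $s_2+s_3$ in
  $AS$. The $2\rho$-dimensional space
  $\xi_1\otimes\Omega_1+\xi_2\otimes\Omega_2$ vanishes on $pS+qS$. So does
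  $(\xi_1+\xi_2)\otimes\omega$ for every $\omega\in\Omega(\xi_1+\xi_2)$. The
  latter functional belongs to the former space only if
  $\omega\in\Omega_1\cap\Omega_2$, and this intersection has dimension
  $2\rho-d_2=\rho-1$. By~\eqref{eq:rho}, we get $s_2+s_3\ge2\rho+1$.
  Consequently
  \[
    \varepsilon\ge m+(\rho+2)+(2\rho+1)=4m-6\ge2m+2,
  \]
  contrary to the hypothesis.
\end{proof}

\subsection{Differentiating an inclusion}

We next use the dependence on $\lambda$. The spaces $A$, $S$, and $Z$ are
defined by linear equations over $\F(\lambda)$. In particular, $Z$ has a basis
in $\F(\lambda)^r$, whose elements can be differentiated coordinatewise. We
also note that
\begin{equation}\label{eq:xz}
  xz\ne0\qquad\text{for all nonzero $x\in A$ and $z\in Z$}.
\end{equation}
This is Lemma~\ref{lem:nonzero} applied to $x_0z\in S$.

\begin{lemma}[no quadratic relations]\label{lem:quadric}
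  Let $z\in Z\cap\F(\lambda)^r$ be nonzero. Then the map $\Sym^2A\to K^r$ given
  by $Q\mapsto zQ$ is injective. In particular, $zAA$ is a ten-dimensional
  subspace of $AS$.
\end{lemma}
\begin{proof}
  Let $v_1,\ldots,v_4$ be the standard basis of $\F^4$. Put $p_j=x_{v_j}$, whose
  derivative is $\dot x_{v_j}$. Write
  \[
    zp_j=y_{w_j},\qquad w_j\in\F(\lambda)^m.
  \]
  The vectors $w_j$ are linearly independent over $K$ by~\eqref{eq:xz}. Using
  primes for derivatives in $\lambda$, we have
  \[
    z'p_j+z\dot x_{v_j}=\dot y_{w_j}+y_{w_j'}.
  \]
  Multiply by $p_k$, replace $zp_k$ by $y_{w_k}$, and apply $\pi$.
  Equation~\eqref{eq:products} gives
  \begin{equation}\label{eq:derivative}
    \pi(z'p_jp_k)=-v_jw_k^{\T}-v_kw_j^{\T}.
  \end{equation}

  Suppose that $Q=\sum_{j\le k}c_{jk}p_jp_k$ satisfies $zQ=0$. Every coordinate
  at which $z$ is zero is also a coordinate at which $z'$ is zero. Hence
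  $z'Q=0$. The sixteen matrices $v_jw_k^{\T}$ are independent,
  so~\eqref{eq:derivative} gives $c_{jk}=0$ for $j<k$ and $2c_{jj}=0$. This
  finishes the proof unless the characteristic is two. In that case $Q=x^2$ for
  $x=\sum_j\sqrt{c_{jj}}\,p_j$. In $K^r$, the equation $zx^2=0$ implies $zx=0$.
  Thus $x=0$ by~\eqref{eq:xz}.
\end{proof}

\begin{corollary}\label{cor:growth}
  If $\dim Z\ge2$, then $\dim AZ\ge\dim Z+5$.
\end{corollary}
\begin{proof}
  Choose $\dim Z-2$ coordinates onto which $Z$ projects surjectively, and let
  $Z_0$ be the kernel of this projection. It has a basis $z_1,z_2$ in
  $\F(\lambda)^r$. The space $AZ_0$ vanishes at the chosen coordinates, whereas
  $x_0Z$ projects onto them. Thus $\dim AZ\ge\dim Z-2+\dim AZ_0$, and it
  suffices to prove that $\dim AZ_0\ge7$.

  Consider two nontrivial relations
  \[
    p_1z_1+p_2z_2=0,\qquad q_1z_1+q_2z_2=0
  \]
  with coefficients in $A$. By~\eqref{eq:xz}, the elements $p_1,p_2$ are
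  linearly independent. Eliminating $z_2$ gives $(p_1q_2-p_2q_1)z_1=0$. By
  Lemma~\ref{lem:quadric}, $p_1q_2=p_2q_1$ in the polynomial ring $\Sym A$.
  Unique factorization shows that $(q_1,q_2)$ is a scalar multiple of
  $(p_1,p_2)$. So the kernel of $A\otimes Z_0\to AZ_0$ has dimension at most
  one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
  The hypotheses say that
  \begin{equation}\label{eq:sum}
    s_1=m-\dim Z,\qquad s_1+s_2+s_3\le m+1.
  \end{equation}

  \emph{The case $Z=0$.} Here $s_1=m$ and $s_2+s_3\le1$. Thus $s_3=0$ and
  $s_1-s_3=m\ge4$.

  \emph{The case $\dim Z\ge2$.} Put $\delta=\dim AZ-\dim Z$ and $c=m-\dim AZ$,
  so that $s_1=\delta+c$. Let $H=\spn(x_0,x_1,x_2)$. The quotient $AS/HS$, of
  dimension $s_3$, is spanned by the image of $x_3S$. The subspace $HZ$ has
  codimension $c+s_3(Z)$ in $S$, and
  \[
    x_3HZ=H(x_3Z)\subseteq HS.
  \]
  Hence $s_3\le c+s_3(Z)$. By~\eqref{eq:characters}, we have
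  $s_3(Z)\le\delta/3$. Corollary~\ref{cor:growth} now gives
  $s_1-s_3\ge2\delta/3\ge10/3$, so this integer is at least $4$.

  \emph{The case $\dim Z=1$.} Here $s_1=m-1$, and~\eqref{eq:sum} gives
  $s_3\le1$. This proves the assertion for $m\ge6$. Lemma~\ref{lem:quadric}
  gives $\varepsilon\ge10$, which excludes $m=4$. For $m=5$ we must show that
  $s_3=0$.

  Let $z\in\F(\lambda)^r$ span $Z$, and write $S=zA\oplus Ky$. Since
  $\dim zAA=10$ and $\varepsilon\le11$, there are independent $p,q\in A$ and
  elements $P,Q\in\Sym^2A$ with
  \[
    py=zP,\qquad qy=zQ.
  \]
  The cubic $G=pQ-qP\in\Sym^3A$ is nonzero. Otherwise $P=p\ell$ for some
  $\ell\in A$, and $p(y-z\ell)=0$ would contradict Lemma~\ref{lem:nonzero}.
  Regard the elements of $\Sym A$ as polynomials on $A^*$, and choose $\xi$ with
  $p(\xi)G(\xi)\ne0$.

  Let $\omega\in\Omega(\xi)$. The relations $x\cdot zx'=x'\cdot zx$, for
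  $x,x'\in A$, show that $\omega(zx)=t\,\xi(x)$ for some scalar $t$. The two
  displayed relations then give
  \[
    p(\xi)\,\omega(y)=tP(\xi),\qquad q(\xi)\,\omega(y)=tQ(\xi).
  \]
  It follows that $tG(\xi)=0$. So $t=0$, and then $\omega(y)=0$. Thus
  $\Omega(\xi)=0$, and $s_3=0$ by~\eqref{eq:rho}.
\end{proof}

\section{\texorpdfstring{$\R_{\F}(\mmt425)\le32$ for $\F\ne\F_2$}{The rank of <4,2,5> is at most 32}}
\label{sec:upper}

In this section all vector spaces are over $\F$, with $X\in\F^{4\times2}$ and
$Y\in\F^{2\times5}$. For $\alpha\in\F^4$ and $\omega\in\F^5$, write
\[
  [\alpha,\omega]=\alpha^{\T}XY\omega.
\]
To compute $XY$, it is enough to compute these forms for a family of pairs
whose tensors $\alpha\otimes\omega$ span $\F^4\otimes\F^5$.

\subsection{Strassen's algorithm with three colors}

Define linear forms $g_j(\alpha)$ in $X$ and $h_j(\omega)$ in $Y$ by
\[
  \alpha^{\T}X=\bigl(g_1(\alpha),g_2(\alpha)\bigr),\qquad
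  Y\omega=\bigl(h_2(\omega),-h_1(\omega)\bigr)^{\T},
\]
together with $g_3=-g_1-g_2$ and $h_3=-h_1-h_2$. Omitting the arguments, we
have
\begin{equation}\label{eq:colors}
  [\alpha,\omega]=g_1h_2-g_2h_1=g_2h_3-g_3h_2=g_3h_1-g_1h_3.
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, call $g_i(\alpha)h_j(\omega)$ and
$g_j(\alpha)h_i(\omega)$ the two \emph{products of color $k$} of the pair
$(\alpha,\omega)$. They compute $[\alpha,\omega]$, and they are unchanged when
both $\alpha$ and $\omega$ are negated.

\begin{lemma}[one extra product, after Strassen~\cite{strassen}]
  \label{lem:vertex}
  Suppose that $\alpha_1+\alpha_2+\alpha_3=0$ and
  $\omega_1+\omega_2+\omega_3=0$. Given the products of color $k$ of
  $(\alpha_k,\omega_k)$ for $k=1,2,3$, one further product suffices to compute
  all the forms $[\alpha_j,\omega_k]$.
\end{lemma}
\begin{proof}
  Put $g_{jk}=g_j(\alpha_k)$ and $h_{jk}=h_j(\omega_k)$. Both arrays have zero
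  row and column sums. Eliminating the entries with an index $3$ and expanding
  gives
  \begin{equation}\label{eq:strassen}
    g_{31}h_{21}+g_{12}h_{32}+g_{13}h_{23}
    +(g_{12}-g_{21})(h_{12}-h_{21})
    =g_{11}h_{22}-g_{21}h_{12}.
  \end{equation}
  The right side is $[\alpha_1,\omega_2]$. The first three products on the left
  are among the given ones, with colors $1,2,3$ respectively. The forms
  $[\alpha_k,\omega_k]$ are available from~\eqref{eq:colors}. Finally,
  \[
    [\alpha_2,\omega_1]=[\alpha_3,\omega_3]-[\alpha_1,\omega_1]
    -[\alpha_2,\omega_2]-[\alpha_1,\omega_2],
  \]
  and the remaining forms follow by bilinearity.
\end{proof}

\subsection{Twelve edges and eight vertices}

Let $f_0,f_1,f_2,f_3,c$ be a basis of $\F^5$. Put $f_{i+4}=c-f_i$ for
$0\le i\le3$, and read indices modulo $8$. Take the cubic graph formed by an
eight-cycle and its four long diagonals. Label and color its edges as follows.
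\begin{center}
  \begin{tabular}{ccc}
    \toprule
    edge & label, up to sign & color\\
    \midrule
    $\{i,i+1\}$, $i$ even & $f_i$ & $1$\\
    $\{i,i+1\}$, $i$ odd & $f_i$ & $2$\\
    $\{i,i+4\}$ & $f_i-f_{i-1}$ & $3$\\
    \bottomrule
  \end{tabular}
\end{center}
The last label is well defined up to sign because
$f_{i+4}-f_{i+3}=-(f_i-f_{i-1})$. At vertex $i$ the three edges have different
colors, and their signed labels $f_{i-1}$, $-f_i$, and $f_i-f_{i-1}$ sum to
zero. Let $L_i=\spn(f_{i-1},f_i)$.

Since $\F$ has more than two elements, we can choose $t\in\F$ with
$t(t+3)\ne0$. Let $P:\F^5\to\F^4$ be a surjective linear map whose kernel is
spanned by
\[
  \varphi=f_0+f_1+f_2+tf_3.
\]

\begin{lemma}[the eight blocks span]\label{lem:span}
  $\sum_{i=0}^7P(L_i)\otimes L_i=\F^4\otimes\F^5$.
\end{lemma}
\begin{proof}
  A functional that vanishes on the sum pulls back to a bilinear form $B$ on
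  $\F^5\times\F^5$ satisfying $B(\varphi,\cdot)=0$ and
  \begin{equation}\label{eq:adjacent}
    B(f_i,f_j)=0\qquad\text{whenever }i-j\equiv0,\pm1\pmod8.
  \end{equation}
  We show that $B=0$. For $0\le i,j\le3$ with $|i-j|\le1$,
  \[
    0=B(f_{i+4},f_{j+4})=B(c,c)-B(f_i,c)-B(c,f_j).
  \]
  Hence there are scalars $\beta,\gamma$ with $B(f_i,c)=\beta$ and
  $B(c,f_i)=\gamma$ for $0\le i\le3$, and $B(c,c)=\beta+\gamma$. The equation
  $0=B(\varphi,c)=(t+3)\beta$ gives $\beta=0$. Next,~\eqref{eq:adjacent} gives
  \begin{align*}
    0&=B(f_3,f_4)=\beta-B(f_3,f_0),\\
    0&=B(f_7,f_0)=\gamma-B(f_3,f_0),\\
    0&=B(f_4,f_3)=\gamma-B(f_0,f_3).
  \end{align*}
  Thus $\gamma=B(f_3,f_0)=B(f_0,f_3)=0$. The only entries of $B$ that remain are
  \[
    B(f_2,f_0),\qquad B(f_3,f_1),\qquad B(f_0,f_2),\qquad B(f_1,f_3).
  \]
  The four equations $B(\varphi,f_j)=0$, for $0\le j\le3$, each involve exactly
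  one of them, with coefficient $1$ or $t$. So they vanish as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  For each edge with label $\omega$, compute the two products of
  $(P\omega,\omega)$ in the color of that edge. At each vertex $i$, compute the
  extra product of Lemma~\ref{lem:vertex}. This gives $[\alpha,\omega]$ for all
  $\alpha\in P(L_i)$ and $\omega\in L_i$. By Lemma~\ref{lem:span}, every entry
  of $XY$ is a linear combination of these forms. The number of products is
  $2\cdot12+8=32$.
\end{proof}

\section{Verification and limitations}\label{sec:limits}

Both theorems can be verified by hand. Apart from linear algebra, the proof of
the lower bound uses only the fact that a matrix of polynomials attains its
largest rank on a dense open set, and unique factorization of polynomials. The
algorithm rests on the identities~\eqref{eq:colors} and~\eqref{eq:strassen} and
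on Lemma~\ref{lem:span}. The only quoted result needed for
Corollary~\ref{cor:exact} is the Hopcroft--Kerr upper bound $26$.

Over $\F_2$ no scalar satisfies $t(t+3)\ne0$, and the construction fails. The
rank $\R_{\F_2}(\mmt425)$ is $32$ or $33$. If it is $33$, then
Corollary~\ref{cor:exact} shows that the rank of this small format depends on
the field. For $m=6,7,8$, Theorem~\ref{thm:lower} gives $38,44,50$, each one
less than the upper bound cited in Section~\ref{sec:intro}.

Our lower bound concerns the rank of bilinear algorithms. It says nothing about
border rank, or about algorithms that use the commutativity of the matrix
entries. The estimates of Section~\ref{sec:props} also use $\dim A=4$, and they
do not decide whether $3\times3$ matrices over $\mathbb C$ can be multiplied
with fewer than $23$ bilinear products.

\end{document}
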